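\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Smale's mean value constant for polynomials with few critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
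\maketitle

\begin{abstract}
For a nonlinear polynomial $P$ with $P(0)=0$ and $P'(0)=1$, let $S(P)=\min_{P'(c)=0}|P(c)/c|$. Smale proved that $S(P)\le4$ and asked whether $S(P)\le 1$. Goel recently showed that the constant $4$ is sharp, by a construction that does not control the number of critical values. Let $\V_N$ be the supremum of $S(P)$ over polynomials of any degree with at most $N$ distinct critical values. We prove that
$$
\V_N=4-\frac{16\log2+o(1)}{N}.
$$
We also show that Smale's conjecture fails for a polynomial whose critical values lie in the four-point set $\{\pm1,\pm(17+12\sqrt2)\}$. Both results use a lower bound, in terms of the hyperbolic metric of $\C\setminus E$, for the best constant among polynomials with critical values in a prescribed closed set $E$. That bound also gives the exact constant when the critical values lie in a closed cone. For real critical values the constant is $2$.
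\end{abstract}

\section{Setting and results}

\subsection{Smale's constant}

Call a polynomial $P$ \emph{normalized} if $P(0)=0$ and $P'(0)=1$. Let $\cP$ be the set of normalized polynomials of degree at least two, and put
$$
S(P):=\min_{P'(c)=0}\Bigl|\frac{P(c)}{c}\Bigr|,\qquad \M:=\sup_{P\in\cP}S(P).
$$
In his analysis of Newton's method, Smale \cite{Smale} proved that $\M\le4$ and conjectured that $\M=1$. The conjecture was refuted in 2026 by a machine-generated example, which Adamczewski and Colbrook \cite{AC} explained and supplemented with an explicit one of degree $29\,984$. Jatar and Ng \cite{JN} recast $\M$ as an extremal problem for pairs made of a univalent function and a finite Blaschke product, and obtained $\M>1.1018$. Using their reduction, Goel \cite{Goel} proved that $\M=4$.

Smale's inequality comes from applying Koebe's theorem to a branch of $P^{-1}$. The only obstacles to continuing this branch are the critical values, so the argument sees the set $\CV(P)=\{P(c):P'(c)=0\}$ rather than the degree. We therefore study
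$$
\V_N:=\sup\{S(P):P\in\cP,\ \#\CV(P)\le N\}.
$$
The degree is unrestricted here. The slit argument behind the bound of Beardon, Minda and Ng \cite{BMN} uses only the rays through the critical values, and gives
\begin{equation}\label{eq:BMN}
\V_N\le4^{1-1/N}=4-\frac{8\log2+o(1)}{N}.
\end{equation}
The constructions in \cite{AC,JN,Goel} give no comparable lower bound. They add a high power of a lemniscate polynomial, and this scatters an uncontrolled number of critical values along a curve. For the much smaller class of polynomials with two critical \emph{points}, the sharp constants were found by Lawless \cite{Lawless}.

\subsection{Critical values and the hyperbolic radius}

We write $\D$ for the unit disk, $\T$ for its boundary, $D(0,R)=R\D$, and $U_n$ for the set of $n$-th roots of unity. Hyperbolic metrics have curvature $-1$.

If a domain $G\subset\Ch$ contains $0$ and omits at least three points, let
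$$
\rad G:=\sup\{|g'(0)|:\ g:\D\to G\text{ holomorphic},\ g(0)=0\}.
$$
The supremum is attained by the universal covering map, and the hyperbolic density of $G$ at $0$ is $2/\rad G$. For a closed set $E\subset\C$ which has at least two points and does not contain $0$, let $r(E)$ be the value of $\rad$ for the component of $\C\setminus E$ containing $0$. Put
$$
\M(E):=\sup\{S(P):P\in\cP,\ \CV(P)\subset E\}.
$$
We shall also need the numbers
\begin{equation}\label{eq:rn}
r_n:=\frac{\Gamma(1+\frac1n)\,\Gamma(\frac12-\frac1n)}{\Gamma(1-\frac1n)\,\Gamma(\frac12+\frac1n)}\quad(n\ge3),
\qquad \log r_n=\frac{4\log2}{n}+O(n^{-3}).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
As $N\to\infty$,
$$
\V_N=4-\frac{16\log2+o(1)}{N}.
$$
Moreover $\V_N\ge4/r_{N-2}$ for every $N\ge5$.
\end{theorem}

Thus the deficit in \eqref{eq:BMN} can be doubled, and no more. The theorem contains $\M=4$, and for five critical values it gives $\V_5\ge4/r_3=1.230\ldots$. Four values are enough to violate the conjecture.

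\begin{theorem}\label{thm:four}
There is a polynomial $P\in\cP$ with $\CV(P)\subset\{\pm1,\pm(17+12\sqrt2)\}$ and $S(P)>1.005$.
\end{theorem}

The lower bounds in both theorems are instances of the next result.

\begin{theorem}\label{thm:E}
Let $E\subset\C$ be closed, with $\rho:=\dist(0,E)>0$. Suppose that $E$ contains two points of modulus at least $M$, where $M>\rho$. Then
$$
\M(E)\ \ge\ \frac{4\rho}{r(E)}\Bigl(\frac{M}{M+\rho}\Bigr)^2 .
$$
\end{theorem}

\begin{corollary}\label{cor:cone}
Let $\mathcal C$ be a nonempty closed union of rays issuing from $0$. Then
$$
\sup\{S(P):P\in\cP,\ \CV(P)\subset\mathcal C\}=\frac{4}{r(\mathcal C\setminus\D)} .
$$
For $n$ equally spaced rays this equals $4^{1-1/n}$. In particular, the best constant for polynomials with real critical values is $2$.
\end{corollary}

The polynomials in Theorem~\ref{thm:E} are compositions $\Pi\circ P_0$. The inner factor is obtained from a univalent map and a Blaschke product by a variant of the completion procedure of \cite{AC,JN}, and it has many unwanted critical values. The outer factor has only two critical values and sends all the unwanted ones to those two. Collapsing critical values by composition is Belyi's idea \cite{Belyi}. What is needed here is a way of doing so without destroying the position of the critical points. Bishop \cite{Bishop} constructed polynomials with two critical values and prescribed geometry by quasiconformal folding; our outer factor is built by an elementary argument instead. Moving finitely many boundary points to the tip of a Koebe-type slit is Goel's idea \cite{Goel}, and Lemma~\ref{lem:spiral} is a version of it.

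Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:outer} constructs the outer factor and Section~\ref{sec:pair} the univalent map and the Blaschke product. They are assembled in Section~\ref{sec:lower}, where Theorems~\ref{thm:E} and~\ref{thm:main} and Corollary~\ref{cor:cone} are proved. Theorem~\ref{thm:four} is proved in Section~\ref{sec:four}.

\subsection{Standard tools}

\begin{itemize}
\item[(T1)] \emph{Koebe's theorem} \cite{Duren}. If $G\subset\C$ is a simply connected domain containing $0$, and $c\in\C\setminus G$, then $\rad G\le4|c|$.

\item[(T2)] \emph{Properties of $r$.} The quantity $r(E)$ decreases as $E$ grows, and $r(E)\ge\dist(0,E)$. By the theorems of Montel and Hurwitz, $r(E)$ is the infimum of $r(Z)$ over finite sets $Z\subset E$. If $Q$ is normalized and $\CV(Q)\subset E$, then
$$
r(Q^{-1}(E))=r(E),\qquad \dist(0,Q^{-1}(E))\ge\tfrac14\dist(0,E).
$$
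The equality holds because $Q$ is a covering over $\C\setminus E$. The inequality is (T1) for the branch of $Q^{-1}$ fixing $0$.

\item[(T3)] \emph{Kizuka's theorem} \cite{Kizuka}. Let a two-dimensional Stein manifold be mapped onto a plane domain by a holomorphic submersion with connected hyperbolic fibres. Then the logarithm of the fibrewise hyperbolic density is plurisubharmonic.

\item[(T4)] \emph{Hersch's conjecture, proved by Solynin} (see \cite{BHS}). An ideal hyperbolic $n$-gon in $\D$ containing $0$ has conformal radius at most $1/r_n$ at $0$. Equality holds for the regular one centred at $0$.

\item[(T5)] \emph{Hilbert's lemniscate theorem}, in the form of \cite[Section~1.4]{JN}. For a closed topological annulus $\mathcal N\subset\C$ there is a polynomial $q$ such that $\{|q|=1\}$ is an analytic Jordan curve in the interior of $\mathcal N$ separating its boundary components. Then $|q|<1$ inside this curve, $|q|>1$ outside it, and all zeros of $q'$ lie inside it.

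\item[(T6)] \emph{\v Spa\v cek's criterion} \cite[Section~2.7]{Duren}. Let $\chi$ be holomorphic in a disk centred at $0$, with $\chi(0)=0$, $\chi'(0)=1$ and no other zero. If $\Rea\bigl(\beta^{-1}z\chi'(z)/\chi(z)\bigr)>0$ for some constant $\beta$, then $\chi$ is univalent.

\item[(T7)] \emph{The measurable Riemann mapping theorem} \cite{Ahlfors}. A Beltrami coefficient $\mu$ on $\C$ with $\|\mu\|_\infty<1$ belongs to a quasiconformal homeomorphism of $\C$ fixing $0$ and $1$. This map tends to the identity locally uniformly as $\|\mu\|_\infty\to0$.
\end{itemize}

\section{Upper bounds}\label{sec:upper}

\begin{lemma}\label{lem:ray}
Let $c$ be a critical point of $P\in\cP$, and suppose that $0\notin\CV(P)$. Then
$$
r\bigl(\CV(P)\cup\{tP(c):t\ge1\}\bigr)\le4|c| .
$$
\end{lemma}

\begin{proof}
Let $g:\D\to\C$ fix $0$ and omit the set in question. It lifts to $\tilde g$ with $P\circ\tilde g=g$ and $\tilde g(0)=0$, so that $\tilde g'(0)=g'(0)$. The ray lifts to a simple arc from $c$ to $\infty$, which $\tilde g$ omits. Apply (T1) to the complement of this arc.
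\end{proof}

\begin{lemma}\label{lem:points}
Let $X\subset\Ch\setminus\D$ have at most $n$ points, at least three of them on $\T$. Then $\rad(\Ch\setminus X)\ge r_n$, with equality for $X=U_n$. Furthermore, in $\Ch\setminus U_n$ every path from $0$ to $\T$ has hyperbolic length at least $\log(n/2)$.
\end{lemma}

\begin{proof}
Suppose that $x\in X\setminus\T$, and put $X'=X\setminus\{x\}$. The manifold
$$
\{(t,w)\in\C\times(\Ch\setminus X'):\ w\ne1/t\}
$$
is the complement of a closed analytic curve in a Stein surface, so it is Stein. By (T3), the function $t\mapsto-\log\rad\bigl(\Ch\setminus(X'\cup\{1/t\})\bigr)$ is subharmonic on $\C$. By the maximum principle on $|t|\le1$, we can replace $x$ by a point of $\T$ without increasing $\rad$. Repeating this, and adding points if necessary, we may assume that $X$ consists of exactly $n$ points of $\T$.

Reflection in $\T$ is then an isometry of $\Ch\setminus X$, so the arcs of $\T\setminus X$ are geodesics. Hence the universal covering map fixing $0$ sends an ideal $n$-gon containing $0$ conformally onto $\D$. The modulus of its derivative at $0$ is the reciprocal of the conformal radius of that polygon, and (T4) applies. For $X=U_n$ the polygon is regular and centred at $0$. Its inradius is $\log\cot(\pi/2n)\ge\log(n/2)$.
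\end{proof}

To combine the two lemmas we show that the ray in Lemma~\ref{lem:ray} can be shielded by few additional punctures.

\begin{proposition}\label{prop:upper}
$\V_N\le4-(16\log2-o(1))/N$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,\frac12)$ and put $K=\log(4/\eps^2)$. The hyperbolic metric of $\C\setminus\{0,1\}$ is complete. So there is $\Lambda>4$ such that a path in $\C\setminus\{0,1\}$ has length at least $K$ whenever it joins
\begin{equation}\label{eq:cusps}
\{|u|\le1/\Lambda\}\ \text{to}\ \{|u|\ge1\},\qquad\text{or}\qquad \{|u|\le1\}\ \text{to}\ \{|u|\ge\Lambda\}.
\end{equation}
Let $N$ be large, and set
$$
m=\lceil\eps N\rceil,\qquad a=1-\eps/N,\qquad b=a(2\Lambda+1)^{1/m}.
$$
Then $0<b-1=O_\eps(1/N)$. Choose a set $C$ of $O_\eps(1)$ points, including $1$ and $b$, which divides $[1,b]$ into intervals of length at most $\eps/(\Lambda N)$.

Let $P\in\cP$ have at most $N$ critical values, none of them $0$. Replacing $P(z)$ by $\lambda^{-1}P(\lambda z)$, we may assume that $\CV(P)\cap\D=\emptyset$ and that $P(c)=1$ at some critical point $c$. Put
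$$
X=\CV(P)\cup aU_m\cup bU_m\cup C .
$$
We claim that every path in $\C\setminus X$ from $0$ to a point $x\in[1,\infty)$ has hyperbolic length at least $\log(m/2)+K$.

By Lemma~\ref{lem:points}, the part of the path up to its first meeting with the circle $|w|=a$ has length at least $\log(m/2)$. It remains to bound the rest of the path by $K$.
\begin{itemize}
\item If $x\ge b$, use $u(w)=((w/a)^m-1)/(2\Lambda)$. Then $|u|\le1/\Lambda$ on $|w|=a$, and $|u(x)|\ge1$.
\item If $x$ lies between consecutive points $e<e'$ of $C$, use $u(w)=(w-e)/(e'-e)$. Then $|u|\ge\Lambda$ on $|w|=a$, and $|u(x)|\le1$.
\end{itemize}
In both cases $u$ maps $\C\setminus X$ into $\C\setminus\{0,1\}$. The claim follows from \eqref{eq:cusps} and the Schwarz--Pick lemma.

Let $\varpi:\D\to\C\setminus X$ be a universal covering with $\varpi(0)=0$. The hyperbolic radius of the disk $D(0,a)\subset\D$ is less than $\log(2N/\eps)\le\log(m/2)+K$. By the claim, $\zeta\mapsto\varpi(a\zeta)$ omits $[1,\infty)$ as well as $\CV(P)$. Lemma~\ref{lem:ray} gives $4|c|\ge a\,r(X)$. Lemma~\ref{lem:points}, applied to $a^{-1}X\cup\{\infty\}$, gives $r(X)\ge a\,r_n$ with $n=N+2m+\#C+1$. Therefore
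$$
S(P)\le\frac1{|c|}\le\frac{4}{a^2r_n}.
$$
By \eqref{eq:rn},
$$
\liminf_{N\to\infty}N\log\frac4{\V_N}\ge\frac{4\log2}{1+2\eps}-2\eps .
$$
Now let $\eps\to0$.
\end{proof}

\section{Polynomials with two critical values}\label{sec:outer}

We first show that the degree can grow without the preimages of the two critical values escaping to infinity.

\begin{lemma}\label{lem:double}
Let $w_0,w_1$ be distinct and nonzero, and let $L\ge\max\{|w_0|,|w_1|,8r(\{w_0,w_1\})\}$. For every $n\ge0$ there is a normalized polynomial $G$ of degree $2^n$ with
$$
\CV(G)\subset\{w_0,w_1\},\qquad G^{-1}(\{w_0,w_1\})\subset\cl{D(0,L)} .
$$
\end{lemma}

\begin{proof}
For $n=0$ take the identity. Given $G$, let $x$ be a point of least modulus in $G^{-1}(\{w_0,w_1\})$. By (T2), $0<|x|\le r(\{w_0,w_1\})\le L/8$. The quadratic
$$
h(z)=z-\frac{z^2}{4x}
$$
has $x$ as its only critical value. If $|z|>L$, then $|h(z)|\ge|z|\bigl(|z|/(4|x|)-1\bigr)>L$. Hence $G\circ h$ has the required properties.
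\end{proof}

\begin{proposition}\label{prop:outer}
Let $F$ consist of two nonzero points. There are constants $R>0$, $R_1>2R$ and normalized polynomials $\Pi_n$ such that:
\begin{enumerate}
\item[(a)] $\CV(\Pi_n)\subset F$ and $\Pi_n^{-1}(F)\subset D(0,R_1)$;
\item[(b)] every disk in the annulus $A=\{R<|w|<2R\}$ meets $\Pi_n^{-1}(F)$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F=\{\alpha\pm\beta\}$, and choose $\theta\in\C$ with $\alpha+\beta\cos\theta=0$. Since $0\notin F$, we have $\sin\theta\ne0$. For large $k$, let $T_k$ be the Chebyshev polynomial and put
$$
Q_k(w)=\alpha+\beta\,T_k\Bigl(\cos\frac\theta k+\sigma_kw\Bigr),\qquad
\sigma_k=\frac{\sin(\theta/k)}{\beta k\sin\theta}.
$$
This polynomial is normalized, $\CV(Q_k)\subset F$, and $Q_k^{-1}(F)$ consists of the points
$$
w_j=\frac{\cos(j\pi/k)-\cos(\theta/k)}{\sigma_k}\qquad(0\le j\le k).
$$
As $k\to\infty$, the points $w_0$ and $w_1$ tend to distinct nonzero limits. The distances
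$$
\delta_j:=|w_j-w_0|=\frac{2\sin^2(j\pi/2k)}{|\sigma_k|}
$$
increase with $j$, and
\begin{equation}\label{eq:gaps}
\delta_1\asymp1,\qquad \delta_k\asymp k^2,\qquad \delta_{j+1}\le4\delta_j\quad(1\le j<k).
\end{equation}

By Lemma~\ref{lem:double} and (T2), there are constants $0<\ell<L$ with the following property. For every large $k$ and every $d=2^n$, some normalized $G$ of degree $d$ satisfies
$$
\CV(G)\subset\{w_0,w_1\},\qquad
G(w)-w_0=-w_0\prod_{j=1}^d\Bigl(1-\frac w{x_j}\Bigr),\qquad \ell\le|x_j|\le L .
$$
Put $R=4L$ and $\Lambda=1+2R/\ell$. For large $n$ take $k=\lceil\Lambda^d\rceil$, and define $\Pi_n=Q_k\circ G$. Then $\Pi_n$ is normalized and $\CV(\Pi_n)\subset F$. The product formula gives
\begin{equation}\label{eq:growth}
|G(w)-w_0|\ge|w_0|\Bigl(\frac{|w|}{2L}\Bigr)^d\quad(|w|\ge R),\qquad
|G(w)-w_0|\le|w_0|\Lambda^d\quad(|w|\le2R).
\end{equation}
If $\Pi_n(w)\in F$, then $|G(w)-w_0|\le\delta_k=O(\Lambda^{2d})$. By \eqref{eq:growth}, this forces $|w|<R_1:=4L\Lambda^2$ once $n$ is large. This proves (a).

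For (b), fix $w_*\in A$. Let $\Delta$ be a small fixed disk about $0$, and consider a branch of
$$
H(t)=\log\bigl(G(w_*e^t)-w_0\bigr)\qquad(t\in\Delta).
$$
With $w=w_*e^t\in A$ we have
$$
\Rea H'(t)=\sum_{j=1}^d\Rea\frac1{1-x_j/w}\ge\frac d2 .
$$
So $H$ is univalent on $\Delta$. By Koebe's theorem its image contains a disk about $H(0)$ whose radius tends to infinity with $n$. Thus, for large $n$, the set $G(w_*e^\Delta)$ contains the annulus $\{s/4\le|u-w_0|\le s\}$, where $s=|G(w_*)-w_0|$. By \eqref{eq:growth} we have $|w_0|2^d\le s\le|w_0|\Lambda^d$, so $\delta_1\le s\le\delta_k$ for large $n$. By \eqref{eq:gaps}, that annulus contains some $w_j$. Hence $w_*e^\Delta$ meets $\Pi_n^{-1}(F)$.
\end{proof}

\section{A Blaschke product and a univalent map}\label{sec:pair}

The next proposition approximates a universal covering by finite coverings. It is essential that the number of distinct critical points stays fixed while they move to the boundary.

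\begin{proposition}\label{prop:blaschke}
Let $Z\subset D(0,R')\setminus\{0\}$ be a finite set with at least two points, and let $\eps>0$. There are a finite set $Y\subset\T$ and a sequence of maps $f_m:\D\to D(0,R')$, each equal to $R'$ times a finite Blaschke product, such that:
\begin{enumerate}
\item[(a)] $f_m(0)=0$ and $0<|f_m'(0)|<r(Z)+\eps$;
\item[(b)] all critical values of $f_m$ lie in $Z$;
\item[(c)] each neighbourhood of $Y$ contains all critical points of $f_m$ in $\D$ once $m$ is large.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z=\{z_1,\dots,z_\nu\}$. The group $\pi_1(D(0,R')\setminus Z,0)$ is free on standard loops $\gamma_1,\dots,\gamma_\nu$ around these points. Let $\mathcal W$ be the set of reduced words of length at most $k$.

For each $j$, split $\mathcal W$ into maximal strings $v,v\gamma_j,v\gamma_j^2,\dots$, allowing strings with one element. Let $s$ be the total number of strings, over all $j$. The set $\mathcal W$ spans a subtree of the Cayley graph, and counting its edges gives
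\begin{equation}\label{eq:tree}
\nu\,\#\mathcal W-s=\#\mathcal W-1 .
\end{equation}
Let $m>2k+1$. Extend each string for $\gamma_j$ to a cycle of $\gamma_j$ of length $m$ by adjoining new elements, which the other generators fix. This defines a transitive right action on a set of size
$$
\#\mathcal W+ms-\nu\,\#\mathcal W=1+s(m-1),
$$
where we used \eqref{eq:tree}. The associated branched covering of $D(0,R')$ has $s$ critical points, each of local degree $m$. Its Euler characteristic is therefore $1$, and it is conformally a disk. We obtain a proper map $f_{k,m}:\D\to D(0,R')$ satisfying (b), with $0\in f_{k,m}^{-1}(0)$ corresponding to the empty word. Such a map is $R'$ times a finite Blaschke product, and $f_{k,m}'(0)\neq0$ because $0\notin Z$.

We claim that for large $k$ we have $|f_{k,m}'(0)|<r(Z)+\eps$ for every $m>2k+1$. Otherwise a sequence of these maps with $k\to\infty$ converges to some $g:\D\to D(0,R')$ with $g(0)=0$ and $|g'(0)|>r(Z)$. Then $g$ takes a value $z_j$. Choose a loop $\gamma$ in $\D\setminus g^{-1}(Z)$, based at $0$, which runs out to a small circle about a $z_j$-point of $g$, goes once round it, and returns. The loop $g\circ\gamma$ has nonzero winding number about $z_j$, so it represents a nontrivial word $v$. Far along the sequence, $f_{k,m}\circ\gamma$ represents the same word. Its lift $\gamma$ is closed, so $v$ fixes the empty word. This is impossible once $k$ is at least the length of $v$, since $v$ then sends the empty word to $v\in\mathcal W$.

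Fix such a $k$, and hence $s$, and put $f_m=f_{k,m}$. If $\zeta$ is a critical point over $z_j$, then $f_m-z_j$ is bounded by $2R'$ and vanishes to order $m$ at $\zeta$. Schwarz's lemma gives $|z_j|\le2R'|\zeta|^m$. So all $s$ critical points approach $\T$ as $m\to\infty$, and (c) holds along a subsequence.
\end{proof}

\begin{lemma}\label{lem:spiral}
Let $0<\rho<M$, let $Y\subset\T$ be finite, and let $\eps>0$. There is a function $\psi$, univalent near $\cl\D$, such that
$$
\psi(0)=0,\qquad |\psi'(0)|>\frac{4\rho M^2}{(M+\rho)^2}-\eps,\qquad |\psi|<M\ \text{on }\cl\D,\qquad |\psi|<\rho\ \text{on }Y .
$$
\end{lemma}

\begin{proof}
For $0<\rho'<\rho$, the Pick function $\psi_0:\D\to D(0,M)\setminus(-M,-\rho']$ satisfies $\psi_0(0)=0$ and $\psi_0'(0)=4\rho'M^2/(M+\rho')^2$. It extends continuously to $-1$, with value $-\rho'$. Take $\rho'$ close to $\rho$. It then suffices to compose $\psi_0$ with a map which is univalent near $\cl\D$, sends $\cl\D$ into $\D$, fixes $0$ with derivative close to $1$, and sends $Y$ close to $-1$.

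Write $Y=\{\zeta_1,\dots,\zeta_s\}$, and choose $\theta_j\in(0,2\pi]$ with $\zeta_je^{i\theta_j}=-1$. For small $\delta,\tau>0$ put $\beta=\delta+i$, $t_j=1-e^{-\theta_j/\tau}$, and
$$
\chi(z)=z\prod_{j=1}^s\bigl(1-t_j\cl{\zeta_j}z\bigr)^{-\tau\beta}\qquad\bigl(|z|<1/\max_jt_j\bigr),
$$
using principal branches. Since $\Rea\frac{x}{1-x}>-\frac12$ for $|x|<1$,
$$
\Rea\frac{z\chi'(z)}{\beta\chi(z)}=\frac{\delta}{1+\delta^2}+\tau\sum_j\Rea\frac{t_j\cl{\zeta_j}z}{1-t_j\cl{\zeta_j}z}\ge\frac{\delta}{1+\delta^2}-\frac{s\tau}2 .
$$
By (T6), $\chi$ is univalent if $\tau$ is small compared with $\delta$.

Keep $\delta$ fixed and let $\tau\to0$. Because the points $\zeta_j$ are distinct,
$$
\chi(\zeta_j)=\zeta_je^{\beta\theta_j}(1+O(\tau))=-e^{\delta\theta_j}(1+O(\tau)).
$$
For $|z|\le1$ we have
$$
\log|\chi(z)|\le\tau\sum_j\Bigl(-\delta\log|1-t_j\cl{\zeta_j}z|+\Arg(1-t_j\cl{\zeta_j}z)\Bigr)\le2\pi\delta+O(\tau).
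$$
Indeed, $z$ is close to at most one $\zeta_j$, and $-\tau\log|1-t_j\cl{\zeta_j}z|\le\theta_j$. The map $e^{-7\delta}\chi$ therefore has the required properties if first $\delta$ and then $\tau$ are taken small.
\end{proof}

\section{Polynomials with prescribed critical values}\label{sec:lower}

We need a form of \cite[Proposition~4.3]{JN} in which $f$ may have critical points, and these are retained exactly.

\begin{lemma}\label{lem:complete}
Let $\Omega\ni0$ be an analytic Jordan domain, and let $f$ be holomorphic near $\cl\Omega$, with $f(0)=0$, $f'(0)\ne0$ and $f'\ne0$ on $\partial\Omega$. Let $c_1,\dots,c_s$ be the critical points of $f$ in $\Omega$. Let $A\supset f(\partial\Omega)$ and $U\supset\cl\Omega$ be open sets, and let $R_1>0$. Then there is a polynomial $P_0$ such that:
\begin{enumerate}
\item[(a)] $P_0(0)=0$, $P_0'(0)=f'(0)$, and each $c_j$ is a critical point with $P_0(c_j)=f(c_j)$;
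\item[(b)] $P_0(c)\in A$ at every other critical point $c$;
\item[(c)] $|P_0|>R_1$ on $\C\setminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a thin closed annular neighbourhood $\mathcal N\subset U$ of $\partial\Omega$, not containing $0$, such that $f$ is holomorphic near $\Omega\cup\mathcal N$, $f'\ne0$ on $\mathcal N$ and $f(\mathcal N)\subset A$. Let $n_j$ be the order of the zero of $f'$ at $c_j$, and put
$$
v=\prod_j(z-c_j)^{n_j},\qquad u=z^2\prod_j(z-c_j)^{n_j+1}.
$$
Take a polynomial $p_0$ for which $(f-p_0)/u$ is holomorphic. By Runge's theorem, approximate this quotient near $\Omega\cup\mathcal N$ by a polynomial $p_1$. If the approximation is good enough, then $p=p_0+up_1$ satisfies (a), $p(\mathcal N)\subset A$, and $p'/v$ has no zero on $\Omega\cup\mathcal N$.

Let $q$ be given by (T5). Choose $\delta>0$ such that $\{1-\delta\le|q|\le1\}\subset\mathcal N$ and $uq'$ has no zero on $\mathcal Y=\{|q|\ge1-\delta\}$. We show that
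$$
P_0=p+uq^m
$$
works for large $m$. Property (a) is clear. Outside $U$ we have $|q|\ge1+\delta'$ for some $\delta'>0$, and $|u|$ is bounded below. Also $|p|$ is bounded there by a constant times a fixed power of $|q|$. This gives (c).

On $\{|q|\le1-\delta\}$ we have $P_0'/v\to p'/v$ uniformly, so the only critical points there are the $c_j$. At a critical point in $\mathcal Y$,
$$
uq^m\Bigl(m+\frac{u'q}{uq'}\Bigr)=-\frac{p'q}{q'} .
$$
The rational function $u'q/(uq')$ is bounded on $\mathcal Y$. Moreover $|p'q/(uq')|\le C|q|^\nu$ on $\mathcal Y$ for some constants $C$ and $\nu$. For large $m$ it follows that $|q|^{m-\nu}\le2C/m<1$ at the critical point. The point therefore lies in $\mathcal N$, and $|P_0-p|=|uq^m|=O(1/m)$ there. Since $p(\mathcal N)$ is a compact subset of $A$, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $F\subset E$ consist of two points of modulus at least $M$. Put $\kappa=4\rho M^2/(M+\rho)^2$ and fix $\eps\in(0,\kappa)$.

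\smallskip\noindent\emph{Step 1: the available values.}
Take $\Pi_n$, $R$, $R_1$ and $A$ from Proposition~\ref{prop:outer}, and let $\Sigma_n=\Pi_n^{-1}(E)$. After passing to a subsequence, the sets $\Sigma_n\cup\{\infty\}$ converge in the Hausdorff metric of the sphere to $\Sigma\cup\{\infty\}$, where $\Sigma\subset\C$ is closed. Then $\cl A\subset\Sigma$, and $0\notin\Sigma$ by (T2).

If $g:\D\to\C\setminus\Sigma$ fixes $0$ and $0<t<1$, then $g(t\zeta)$ omits $\Sigma_n$ for large $n$. Hence $t|g'(0)|\le r(\Sigma_n)=r(E)$, and so $r(\Sigma)\le r(E)$. Since $\Sigma$ contains the circle $|w|=R$, the part of $\Sigma$ outside this circle does not affect $r(\Sigma)$. By (T2) there is a finite set
$$
Z\subset\Sigma\cap\cl{D(0,R)}\qquad\text{with}\qquad r(Z)<r(E)+\eps .
$$

\smallskip\noindent\emph{Step 2: the inner factor.}
Apply Proposition~\ref{prop:blaschke} to $Z$ with $R'=3R/2$, and then Lemma~\ref{lem:spiral} to the resulting set $Y$. For a large fixed $m$, put
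$$
\Omega=\psi(\D),\qquad f=f_m\circ\psi^{-1}.
$$
Then $\cl\Omega\subset D(0,M)$ and $f$ is holomorphic near $\cl\Omega$. On $\partial\Omega$ we have $|f|=3R/2$ and $f'\ne0$. The critical points $c_j$ of $f$ in $\Omega$ satisfy $|c_j|<\rho$ and $f(c_j)\in Z$. Finally,
\begin{equation}\label{eq:deriv}
0<|f'(0)|<\frac{r(E)+2\eps}{\kappa-\eps}.
\end{equation}
Let $P_0$ be given by Lemma~\ref{lem:complete} with $U=D(0,M)$. This polynomial is fixed from now on, and only $n$ will vary.

\smallskip\noindent\emph{Step 3: adjusting the critical values.}
The polynomial $P_0$ has finitely many critical values. Those in $Z$ are limits of points of $\Sigma_n$. The others lie in $A$, so they are limits of points of $\Pi_n^{-1}(F)$. Surround the critical values by small disjoint closed disks in $D(0,R_1)\setminus\{0\}$. For large $n$ choose diffeomorphisms $h_n$ of $\C$ which are the identity off these disks and tend to the identity in $C^1$, such that
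$$
h_n\bigl(\CV(P_0)\cap Z\bigr)\subset\Sigma_n,\qquad h_n\bigl(\CV(P_0)\cap A\bigr)\subset\Pi_n^{-1}(F).
$$
Let $\phi_n$ be the map given by (T7) for the Beltrami coefficient of $h_n\circ P_0$. Then
$$
P_n=h_n\circ P_0\circ\phi_n^{-1}
$$
is a proper entire function, hence a polynomial. It fixes $0$, and $P_n\to P_0$ locally uniformly. Its critical points are the images under $\phi_n$ of those of $P_0$. For large $n$ we have $|\phi_n(c_j)|<\rho$ for all $j$, and by Lemma~\ref{lem:complete}(c),
\begin{equation}\label{eq:sublevel}
\{|P_n|\le R_1\}=\phi_n\bigl(\{|P_0|\le R_1\}\bigr)\subset D(0,M).
\end{equation}

\smallskip\noindent\emph{Step 4: composition.}
Put $P=\Pi_n\circ P_n$, and let $c$ be a critical point of $P$. There are two cases.
\begin{itemize}
\item Suppose that $c=\phi_n(c_j)$ for some $j$. Then $P_n(c)\in\Sigma_n$, so $P(c)\in E$ and $|P(c)|\ge\rho>|c|$.
\item Otherwise $c$ is one of the remaining critical points of $P_n$, or $P_n(c)$ is a critical point of $\Pi_n$. Either way $P_n(c)\in\Pi_n^{-1}(F)\subset D(0,R_1)$. So $P(c)\in F$, and $|P(c)|\ge M>|c|$ by \eqref{eq:sublevel}.
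\end{itemize}
Hence $\tilde P(z)=P(z/P'(0))$ belongs to $\cP$, has $\CV(\tilde P)\subset E$, and satisfies $S(\tilde P)>1/|P'(0)|$. Since $P'(0)=P_n'(0)\to f'(0)$, inequality \eqref{eq:deriv} gives
$$
\M(E)\ge\frac{\kappa-\eps}{r(E)+2\eps}.
$$
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $N\ge5$ and $M>1$ take $E=U_{N-2}\cup\{\pm M\}$. By Lemma~\ref{lem:points}, $r(E)\le\rad(\Ch\setminus U_{N-2})=r_{N-2}$. Theorem~\ref{thm:E} with $M\to\infty$ gives $\V_N\ge4/r_{N-2}$. By \eqref{eq:rn}, this lower bound is $4-(16\log2)/N+O(N^{-2})$. The matching upper bound is Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
The lower bound is Theorem~\ref{thm:E} for $E=\mathcal C\setminus\D$, with $M\to\infty$.

Conversely, let $\CV(P)\subset\mathcal C$ and $S(P)>0$. After rescaling by a positive number, we may assume that a critical value $P(c)$ of least modulus lies on $\T$. The set in Lemma~\ref{lem:ray} is then contained in $E$, so $S(P)\le1/|c|\le4/r(E)$.

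For $n$ equally spaced rays, a rotation of the map $z\mapsto4^{1/n}z(1+z^n)^{-2/n}$ sends $\D$ conformally onto $\C\setminus E$. Thus $r(E)=4^{1/n}$.
\end{proof}

\section{Four critical values}\label{sec:four}

The set in Theorem~\ref{thm:four} is chosen so that its complement in the sphere is the modular curve $Y_0(6)$. With $q=e^{2\pi i\tau}$, put
$$
y(\tau)=\frac{\eta(\tau)^4\,\eta(6\tau)^8}{\eta(2\tau)^8\,\eta(3\tau)^4}
=q\prod_{n\equiv\pm1\ (6)}(1-q^n)^4\prod_{n\equiv\pm2\ (6)}(1-q^n)^{-4}.
$$
We use two facts from \cite{Beukers}. First, $y$ is a universal covering of $\C\setminus\{0,\frac19,1\}$ by the upper half-plane, with deck group $\Gamma_0(6)/\{\pm1\}=\pm\Gamma_1(6)/\{\pm1\}$. Second,
\begin{equation}\label{eq:AL}
y\Bigl(-\frac1{6\tau}\Bigr)=\frac{y(\tau)-\frac19}{y(\tau)-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The M\"obius involution in \eqref{eq:AL} has the fixed points $y_\pm=1\pm\frac{2\sqrt2}3$. Put
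$$
K=\frac{y_+}{y_-}=17+12\sqrt2,\qquad E=\{\pm1,\pm K\},\qquad x(\tau)=K\,\frac{y(\tau)-y_-}{y(\tau)-y_+}.
$$
The values $y=0,\frac19,\infty,1$ correspond to $x=1,-1,K,-K$. Hence $x$ is a universal covering of $\Ch\setminus E$.

\smallskip\noindent\emph{The radius of $\Ch\setminus E$.}
The point $\tau_0=i/\sqrt6$ is fixed by $\tau\mapsto-1/(6\tau)$, so $y(\tau_0)\in\{y_-,y_+\}$. At this point $0.0769<q<0.0770$, and the product formula shows that $y(\tau_0)=y_-$. Thus $x(\tau_0)=0$. Logarithmic differentiation of the product gives, at $\tau_0$,
$$
\mathcal D:=\frac qy\frac{dy}{dq}=1-\frac{4q}{1+q}+\frac{16q^4}{1-q^4}-\frac{20q^5}{1-q^5}-\frac{28q^7}{1-q^7}+\frac{32q^8}{1-q^8}+\cdots .
$$
The terms from $q^5$ onwards have a negative sum, of modulus less than $10^{-4}$. Hence $0<\mathcal D<0.715$. Therefore
$$
\rad(\Ch\setminus E)=2\Ima\tau_0\,|x'(\tau_0)|
=\frac2{\sqrt6}\cdot2\pi y_-\mathcal D\cdot\frac{K}{y_+-y_-}
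=\frac{\sqrt3\,\pi}2\,y_+\mathcal D .
$$

\smallskip\noindent\emph{Removing $\infty$.}
The point $\tau_1=\frac25+\frac{i}{5\sqrt6}$ is a root of $30\tau^2-24\tau+5$. It is fixed by
$$
\begin{pmatrix}12&-5\\30&-12\end{pmatrix}
=\begin{pmatrix}0&-1\\6&0\end{pmatrix}\begin{pmatrix}5&-2\\-12&5\end{pmatrix},
$$
and the last factor lies in $\Gamma_0(6)$. By \eqref{eq:AL}, $y(\tau_1)\in\{y_-,y_+\}$. The points $\tau_0$ and $\tau_1$ are inequivalent under $\mathrm{SL}_2(\mathbb Z)$. Indeed, their primitive quadratic forms are $6X^2+Y^2$ and $30X^2-24XY+5Y^2$, and only the first represents $1$ modulo $3$. So $y(\tau_1)=y_+$, that is, $x(\tau_1)=\infty$.

The pseudo-hyperbolic distance between the two points is
$$
a=\Bigl|\frac{\tau_1-\tau_0}{\tau_1-\cl{\tau_0}}\Bigr|=\sqrt{\frac23}.
$$
Every holomorphic map $\D\to\C\setminus E$ fixing $0$ lifts through $x$ to a map sending $0$ to $\tau_0$ and omitting $\tau_1$. Since
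$$
\rad(\D\setminus\{a\})=\frac{2a\log(1/a)}{1-a^2}=\sqrt6\log\frac32<0.9932,
$$
we conclude that
$$
r(E)<0.9932\cdot\frac{\sqrt3\,\pi}2\cdot0.715\,y_+ .
$$

\smallskip\noindent\emph{Conclusion.}
Apply Theorem~\ref{thm:E} with $\rho=1$ and $M=K$. As $4K^2/(K+1)^2=y_+^2$ and $y_+>1.9428$,
$$
\M(E)\ge\frac{y_+^2}{r(E)}>\frac{2\cdot1.9428}{\sqrt3\,\pi\cdot0.715\cdot0.9932}>1.005 . \qedhere
$$
\end{proof}

\section{Concluding remarks}

The two bounds for $\V_N$ have the same geometric origin. A sphere with $N$ punctures outside the unit disk has hyperbolic radius at least $r_N$. Theorem~\ref{thm:E} shows that polynomials can follow the universal covering of the extremal punctured sphere and attain Koebe's constant at the same time. The bound \eqref{eq:BMN} uses a single slit sheet of that covering. By Corollary~\ref{cor:cone} it is exact when whole rays of critical values are allowed, but for $N$ points it captures only half of the deficit.

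A polynomial with one critical value has the form $v+\lambda(z-c)^d$, so $\V_1=\frac12$. Theorem~\ref{thm:four} gives $\V_4>1$. We have not decided whether $S(P)\le1$ for all polynomials with two, or with three, critical values, so the first $N$ with $\V_N>1$ is one of $2$, $3$ and $4$.

Our construction gives no bound on the degree, and Theorem~\ref{thm:main} does not determine the rate at which the degree-$d$ constants approach $4$. Crane's estimate $S(P)\le4-c/\sqrt{\deg P}$ \cite{Crane} shows that polynomials which nearly attain $\V_N$ have degree at least a constant times $N^2$.

\begin{thebibliography}{99}

\bibitem{AC}
T.~Adamczewski, M.~J. Colbrook, From boundary geometry to counterexamples in Smale's mean value problem, arXiv:2610.36158 (2026).

\bibitem{Ahlfors}
L.~V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer.\ Math.\ Soc., 2006.

\bibitem{BHS}
R.~W. Barnard, P.~Hadjicostas, A.~Yu. Solynin, The Poincar\'e metric and isoperimetric inequalities for hyperbolic polygons, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{357} (2005), 3905--3932.

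\bibitem{BMN}
A.~F. Beardon, D.~Minda, T.~W. Ng, Smale's mean value conjecture and the hyperbolic metric, \emph{Math.\ Ann.} \textbf{322} (2002), 623--632.

\bibitem{Belyi}
G.~V. Belyi, On Galois extensions of a maximal cyclotomic field, \emph{Math.\ USSR Izv.} \textbf{14} (1980), 247--256.

\bibitem{Beukers}
F.~Beukers, Irrationality proofs using modular forms, \emph{Ast\'erisque} \textbf{147--148} (1987), 271--283.

\bibitem{Bishop}
C.~J. Bishop, True trees are dense, \emph{Invent.\ Math.} \textbf{197} (2014), 433--452.

\bibitem{Crane}
E.~Crane, A bound for Smale's mean value conjecture for complex polynomials, \emph{Bull.\ London Math.\ Soc.} \textbf{39} (2007), 781--791.

\bibitem{Duren}
P.~L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{Goel}
D.~Goel, Smale's mean value constant (1981) equals 4, arXiv:2611.17373 (2026).

\bibitem{JN}
A.~Jatar, T.~W. Ng, Smale's mean value constant and admissible univalent Blaschke pairs, arXiv:2610.21472 (2026).

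\bibitem{Kizuka}
T.~Kizuka, On the movement of the Poincar\'e metric with the pseudoconvex deformation of open Riemann surfaces, \emph{Ann.\ Acad.\ Sci.\ Fenn.\ Ser.\ A I Math.} \textbf{20} (1995), 327--331.

\bibitem{Lawless}
P.~Lawless, The mean value problems of Smale and Dubinin--Sugawa for polynomials with two critical points, arXiv:2612.43618 (2026).

\bibitem{Smale}
S.~Smale, The fundamental theorem of algebra and complexity theory, \emph{Bull.\ Amer.\ Math.\ Soc.} \textbf{4} (1981), 1--36.

\end{thebibliography}
\end{document}
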